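\documentclass[oneside,english]{amsart}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\SG}{\mathcal{SG}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}

\begin{document}

\title[Sharp Extension and Trace Theorems]{Sharp Extension and Trace Theorems for a Family of Domains in the Sierpinski Gasket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the part of the Sierpinski gasket above a horizontal line, we show that the best extension operator for functions of finite energy has norm of exact order $(5/3)^{N/2}$, where $N$ is the length of the longest run of ones in the binary expansion of the depth of the line. We prove a corresponding sharp result for the Sobolev spaces of every integer order, and we characterize their restrictions to the domain and their traces on the line. This solves a problem of Guo, Kogan, Qiu and Strichartz, and does so without their hypothesis that $N$ is finite.
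\end{abstract}
\maketitle

\section{Introduction}

Cut the Sierpinski gasket $\SG$, normalized to have height $1$, by the horizontal line at depth $x$ below the top vertex $q_0$. Write $\Omega_x$ for the part of $\SG$ above the line and $S(x)$ for the part on it. Throughout, $x\in(0,1)$ is not a dyadic rational, so $S(x)$ is a Cantor set and
\[
x=\sum_{m\ge1}2^{-n_m},\qquad 0=n_0<n_1<n_2<\cdots .
\]
A \emph{run} is a string of consecutive integers in $\{n_m\}_{m\ge1}$. Let $N=N(x)\le\infty$ be the supremum of the lengths of the runs.

Harmonic functions on $\Omega_x$ were studied in [S1], [OS] and [GKQS]. Theorem 4.6 of [GKQS] says that the functions of finite energy on $\Omega_x$ admit a bounded extension operator exactly when $N<\infty$, the \emph{nonconsecutive condition}. The arguments there place the best norm between multiples of $(5/3)^{N/2}$ and $(10/3)^{N/2}$. Problem 4.7 of the same paper asks, under this condition, for the restrictions to $\Omega_x$ and the traces on $S(x)$ of the Sobolev spaces
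\[
H^{2k}=dom_{L^2}(\Delta^k),\qquad H^{2k+1}=\{u\in H^{2k}:\cE(\Delta^ku)<\infty\}
\]
of [S2]. It is suggested there that the traces might be described by a weighted square sum of Haar coefficients.

Later work has treated energy estimates on other domains ([CQ1], where the Sobolev question is raised again, and [GQ]) and first order extension from uniform domains [M]. Traces on the bottom edge of $\SG$ are known for $dom\,\cE$ ([Jo], see also [HK]) and for orders up to that of $dom_{L^2}\Delta$ [CLST]. Traces on the vertical axis, a countable set, are found in [LS] and [CQ2]. As far as we know, the gap in the extension bound and Problem 4.7 have both remained open.

In Section 2, we show that $H^s$ is described near $S(x)$ by families of multiharmonic functions indexed by a binary tree. In Section 3, we characterize the restrictions of $H^s$ to $\Omega_x$ for all $s$ and $x$ (Theorem \ref{restriction}). We then prove that the best extension operator has norm comparable to
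\[
(5^s/3)^{N/2},
\]
with constants depending only on $s$ (Theorem \ref{sharp}). The case $s=1$ closes the gap in [GKQS].

In Section 4, we prove a uniform inequality that recovers a multiharmonic function from finitely many Haar coefficients. In Section 5, we use it to characterize the traces on $S(x)$ for all $x$ and all $s\ne2$ (Theorem \ref{trace}). When $N<\infty$ the answer is a Haar series condition with matrix multipliers of bounded size. The order $s=2$ has a formula of its own (Theorem \ref{two}). Scalar multipliers do not suffice in general (Theorem \ref{scalar}).

Describing a trace by compatible polynomials is Whitney's idea [W], and our extension is in the tradition of [W] and [J]. The splines come from [SU] and the monomials from [NSTY]. The growth rates of monomials are exploited in a similar way in [CQ2], and the recursion in Section 4 is the Riccati recursion of linear filtering. For background on the energy $\cE$ and the Laplacian $\Delta$, see [Ki] and [S3].

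\section{Families of Polynomials}

Fix an integer $s\ge1$ and put
\[
k=\lfloor s/2\rfloor,\qquad \lambda=(5^s/3)^{1/2},\qquad \theta=(3/5)^{1/2}.
\]
Unless we say otherwise, the constants in $\lesssim$ and $\asymp$ depend only on $s$. Let $|u|_{\SG}^2$ be $\|\Delta^ku\|_2^2$ for even $s$ and $\cE(\Delta^ku)$ for odd $s$, and let $\|u\|^2_{\SG}=|u|_{\SG}^2+\sum_{j\le k}\|\Delta^ju\|_2^2$. For an $n$-cell $Q=F_w(\SG)$ set
\[
|u|_Q=\lambda^n|u\circ F_w|_{\SG},\qquad \|u\|_Q=\lambda^n\|u\circ F_w\|_{\SG}.
\]
Then $|u|_Q^2$ is the sum of $|u|^2_{Q'}$ over the three children $Q'$ of $Q$.

We call the elements of $\cP=\{u:|u|_{\SG}=0\}$ \emph{polynomials}. Write $A_iu=u\circ F_i$, and let $\rho$ be the reflection fixing $q_0$. Thus $A_2=\rho A_1\rho$ and $\Delta A_i=\frac15A_i\Delta$. The \emph{monomials} of [NSTY] form a basis of $\cP$. They are symmetric functions $e_t$ ($1\le t\le s$) and skew-symmetric functions $o_t$ ($t$ even, $2\le t\le s$). We normalize them so that $e_1=1$, the harmonic functions $e_2$ and $o_2$ have boundary values $(0,1,1)$ and $(0,1,-1)$, and $\Delta e_{t+2}=e_t$, $\Delta o_{t+2}=o_t$. They satisfy
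\begin{equation}\label{A0}
A_0e_t=\gamma_te_t,\quad A_0o_t=5^{-t/2}o_t,\qquad \gamma_{2j+1}=5^{-j},\quad\gamma_{2j+2}=\tfrac35\,5^{-j}.
\end{equation}
The \emph{degree} of a polynomial is the largest index $t$ in its expansion. The harmonic extension rule gives
\begin{equation}\label{A1}
A_1e_2=\tfrac35+\tfrac3{10}e_2+\tfrac1{10}o_2,\qquad A_1o_2=\tfrac15+\tfrac3{10}e_2+\tfrac12o_2 .
\end{equation}
Each $A_i$ is invertible on harmonic functions, hence on every $\ker\Delta^j$ and on $\cP$. So a polynomial on a cell extends uniquely to a polynomial on $\SG$, and we identify the two. By \eqref{A0}, every eigenvalue of $\lambda A_0$ on $\cP$ is at least $\theta^{-1}$, with one exception: for even $s$, the eigenvalue on $o_s$ is $3^{-1/2}$.

The \emph{jet} $J_vu\in\mathbb R^s$ at a vertex $v$ consists of the first $s$ terms of
\[
u(v),\ \partial_nu(v),\ \Delta u(v),\ \partial_n\Delta u(v),\ \dots,
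\]
where a direction for $\partial_n$ is fixed once for each $v$. The $t$-th entry of $J_{q_0}P$ is a fixed nonzero multiple of the coefficient of $e_t$ in $P$. Put $|\xi|_n^2=\sum_t(\lambda\gamma_t)^{2n}\xi_t^2$, so that
\begin{equation}\label{jets}
\theta^{-1}|\xi|_n\le|\xi|_{n+1}\le\lambda|\xi|_n .
\end{equation}
We use the following standard facts ([S3], [SU]) for an $n$-cell $Q$.

(a) $\lambda^n\max_Q|u|+|J_vu|_n\lesssim\|u\|_Q$ at each vertex $v$ of $Q$. For a child $Q'$ we have $\|u\|_{Q'}\lesssim\|u\|_Q$, with equivalence for polynomials. Functions in $H^s$ on the cells of a finite partition glue to a function in $H^s$ exactly when their jets agree.

(b) Let $\pi_Qu$ be the polynomial $P$ with $\Delta^jP=\Delta^ju$ at the vertices of $Q$ for $j<k$ and, if $s$ is odd, $\Delta^kP=\Delta^ku$ at the top vertex. Iterating the Green's operator gives $\|u-\pi_Qu\|_Q\lesssim|u|_Q$. In particular $\|u\|_Q\lesssim|u|_Q$ if $u$ has zero jets at the vertices of $Q$.

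(c) Any jets at the three vertices of $Q$ are attained by a unique \emph{spline}, that is, a solution of $\Delta^s\sigma=0$ on $Q$, and $\|\sigma\|_Q\lesssim\sum_v|J_v\sigma|_n$. By the Gauss-Green formula, splines are orthogonal for $|\cdot|_Q$ to functions with zero jets.

Next we describe the geometry. Words $\omega$ have letters in $\{1,2\}$, and $\omega^-$ is $\omega$ without its last letter. \emph{In a formula involving $\omega$, the letter $m$ stands for $|\omega|$.} Let $g_m=n_{m+1}-n_m-1$ and $\tilde F_\omega=F_0^{g_0}F_{\omega_1}\cdots F_0^{g_{m-1}}F_{\omega_m}$, and set
\[
K_\omega=\tilde F_\omega(\SG),\qquad D_\omega=\tilde F_\omega F_0^{g_m}(\SG),\qquad C_\omega=\tilde F_\omega F_0^{g_m+1}(\SG).
\]
These cells have levels $n_m$, $n_{m+1}-1$ and $n_{m+1}$, and the common top vertex $p_\omega=\tilde F_\omega q_0$. The children of $D_\omega$ are $C_\omega$, $K_{\omega1}$ and $K_{\omega2}$, and $\Omega_x=\bigcup_\omega C_\omega$. Let $S_\omega=S(x)\cap D_\omega$.

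The collection $\cC$ of cells meeting $S(x)$ consists of the cells $\tilde F_\omega F_0^j(\SG)$ with $0\le j\le g_m$. A \emph{Whitney cell} is a cell outside $\cC$ whose parent is in $\cC$. Every cell of $\cC$ has a Whitney child, and distinct Whitney cells meet only at vertices.

Write $\omega\sim\omega'$ if $\omega,\omega'$ are distinct words of equal length and $D_\omega$ touches $D_{\omega'}$. This happens exactly when
\begin{equation}\label{touch}
\{\omega,\omega'\}=\{\tau12^i,\tau21^i\}\quad\text{and}\quad n_{|\tau|+1},\dots,n_{|\tau|+i+2}\ \text{is a run},
\end{equation}
where $2^i$ and $1^i$ denote repeated letters. In particular $g_m=0$ in this case. The point of contact $z$ is the common point of $K_{\tau1}$ and $K_{\tau2}$.

\begin{definition}
For $\omega\neq\emptyset$ and $R\in\cP$, expand $R\circ\tilde F_\omega=\sum\alpha_te_t+\sum\beta_to_t$ and set
\begin{equation}\label{omeganorm}
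\|R\|_\omega^2=\lambda^{2n_m}\Big(\sum_t\alpha_t^2+\sum_{t<s}\beta_t^2+3^{-g_m}\beta_s^2\Big),
\end{equation}
where the last term is absent for odd $s$. For a \emph{family} $P=(P_\omega)$ of polynomials put
\[
\cV(P)=\sum_{\omega\ne\emptyset}\|P_\omega-P_{\omega^-}\|_\omega^2,\qquad
\cJ(P)=\sum_{\omega\sim\omega'}|J_z(P_\omega-P_{\omega'})|_{n_{m+1}}^2 .
\]
\end{definition}

The eigenvalues of $\lambda A_0$ show that
\begin{equation}\label{chain}
\|R\|_\omega\lesssim(\theta^j+\theta^{g_m-j})\|R\|_Q\qquad\text{for }Q=\tilde F_\omega F_0^j(\SG),\ 0\le j\le g_m .
\end{equation}
So $\|R\|_\omega$ is bounded by multiples of both $\|R\|_{D_\omega}$ and $\|R\|_{D_{\omega^-}}$. Hence
\begin{equation}\label{stable}
\cV(P)+\cJ(P)\lesssim\sum_\omega\|P_\omega\|_{D_\omega}^2 .
\end{equation}

\begin{lemma}\label{hardy}
Let $U\in H^s$ and $P_\omega=\pi_{D_\omega}U$. Then
\[
\cV(P)+\cJ(P)+\sum_\omega\|P_\omega-\pi_{C_\omega}U\|^2_{D_\omega}+\sum_\omega\lambda^{2n_{m+1}}\max_{S_\omega}|U-P_\omega|^2\lesssim|U|^2_{\SG}.
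\]
\end{lemma}

\begin{proof}
Let $\sigma_Q$ be the spline on $Q$ with the jets of $U$, and let $\tilde\sigma_Q$ equal $\sigma_{Q'}$ on each child $Q'$. By (c),
\[
\delta_Q:=|\tilde\sigma_Q-\sigma_Q|_Q^2=|\tilde\sigma_Q|_Q^2-|\sigma_Q|_Q^2,
\]
and the sum of $\delta_Q$ over all cells telescopes to at most $|U|^2_{\SG}$.

Let $Q\in\cC$ and let $W$ be a Whitney child. A spline on $Q$ that is a polynomial on $W$ is a polynomial on $Q$, because the $A_i$ are injective on $\ker\Delta^s$. As this space has finite dimension,
\[
|\sigma_Q|_Q\lesssim|\sigma_Q|_W\le|\sigma_W|_W+\delta_Q^{1/2}\le|U|_W+\delta_Q^{1/2}.
\]
Thus the numbers $\epsilon_Q=|\tilde\sigma_Q|_Q$ satisfy $\sum_{Q\in\cC}\epsilon_Q^2\lesssim|U|_{\SG}^2$.

The functions $U$ and $\tilde\sigma_Q$ have the same jets at the vertices of the children of $Q$, and $\|\tilde\sigma_Q-\pi_QU\|_Q\lesssim\epsilon_Q$ by (b). Therefore, if $Q$ has level $n$,
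\[
\|\pi_{Q'}U-\pi_QU\|_{Q'}\lesssim\epsilon_Q,\qquad |J_v(U-\pi_QU)|_n\lesssim\epsilon_Q
\]
for each child $Q'$ and each vertex $v$ of $Q$. The first estimate bounds the third term in the lemma. With \eqref{chain} and the Cauchy-Schwarz inequality, it also bounds $\cV(P)$. The second estimate bounds $\cJ(P)$.

Finally, telescoping along the cells that contain a point of $S(x)\cap Q$ gives
\[
\lambda^n\max_{S(x)\cap Q}|U-\pi_QU|\lesssim\sum_{i\ge0}\lambda^{-i}\Big(\sum_{Q'}\epsilon_{Q'}^2\Big)^{1/2},
\]
where $Q'$ runs over the cells of $\cC$ of level $n+i$ inside $Q$. Minkowski's inequality now bounds the last term.
\end{proof}

\begin{lemma}\label{whitney}
If $\cV(P)+\cJ(P)<\infty$, there is $U\in H^s$, depending linearly on $P$, such that
\[
|U|_{\SG}^2+\sum_\omega\|U-P_\omega\|_{C_\omega}^2\lesssim\cV(P)+\cJ(P)
\]
and $\max_{D_\omega}|U-P_\omega|\to0$ as $|\omega|\to\infty$.
\end{lemma}

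\begin{proof}
We first attach a polynomial $P_Q$ to each $Q\in\cC$. Let $P_{D_\omega}=P_\omega$. For $Q=\tilde F_\omega F_0^j(\SG)$ with $j<g_m$, let $P_Q=P_\emptyset$ if $\omega=\emptyset$. Otherwise let $P_Q=P_{\omega^-}+R$, where $R$ is $P_\omega-P_{\omega^-}$ with the $o_s$ term of its expansion on $K_\omega$ deleted. Put $\epsilon_Q=\|P_Q-P_{Q^-}\|_Q$, where $Q^-$ is the parent, and $\epsilon_{\SG}=0$. Then \eqref{omeganorm} gives $\sum\epsilon_Q^2\lesssim\cV(P)$.

Let $v$ be a vertex of a child of a cell of $\cC$. Since $v\notin S(x)$, there is a largest level $n(v)$ at which some cell of $\cC$ contains $v$. If there is just one such cell $Q$, set $\xi_v=J_vP_Q$ and $\mu_v=0$. If there are two, $Q$ and $Q'$, define $\xi_v$ from the left one and set $\mu_v=|J_v(P_Q-P_{Q'})|_{n(v)}$. In this case neither cell is the top child of its parent, so the parents have the form $D_\omega,D_{\omega'}$ with $\omega=\omega'$ or $\omega\sim\omega'$. Comparing with the parents, we get $\sum\mu_v^2\lesssim\cV(P)+\cJ(P)$.

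Suppose $Q\in\cC$ has level $n$ and $v$ is a vertex of one of its children. There is a chain $Q=Q_n\supset\dots\supset Q_{n(v)}$ of cells of $\cC$ containing $v$. (When two cells of $\cC$ of equal level contain $v$, they are mirror images, so the chains on the two sides have equal length.) The point $v$ is a vertex of $Q_i$ for $i>n$, so \eqref{jets} gives
\[
|\xi_v-J_vP_Q|_n\lesssim\sum_{n<i\le n(v)}\theta^{i-n}\epsilon_{Q_i}+\theta^{n(v)-n}\mu_v .
\]
Let $\eta_Q^2$ be the sum of the squares of the left side over the six vertices $v$. We sum first over $Q$ with $v$ fixed, using Young's inequality, and then over $v$. Each $Q_i$ has only three vertices, so
\[
\sum_{Q\in\cC}\eta_Q^2\lesssim\cV(P)+\cJ(P).
\]

Partition $\SG$ into the Whitney cells of level at most $n$ and the cells of $\cC$ of level $n$. Let $U_n$ be the spline with jets $\xi_v$ on each piece. Then $U_n\in H^s$ by (a). By (c), $\|U_n-P_Q\|_W\lesssim\eta_Q$ if the piece $W$ is $Q$ or a Whitney child of $Q$. Hence $|U_n|_{\SG}^2\lesssim\sum\eta_Q^2$, and for $n'>n$ the quantity $|U_{n'}-U_n|^2_{\SG}$ is bounded by a multiple of the part of this sum over levels $\ge n$. By (b), $U_n$ converges in $H^s$ to a function $U$ that satisfies the stated estimate.

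For $Q\in\cC$ of level $n$, the function $U-U_n$ has zero jets at the vertices of $Q$. So $\|U-P_Q\|_Q\lesssim\eta_Q+|U-U_n|_Q$ is bounded, and $\max_Q|U-P_Q|=O(\lambda^{-n})$.
\end{proof}

\begin{lemma}\label{runs}
If $N<\infty$, then $\cJ(P)\lesssim\lambda^{2N}\cV(P)$ for every family $P$.
\end{lemma}

\begin{proof}
Put $\epsilon_\omega=\|P_\omega-P_{\omega^-}\|_\omega$, and take a pair as in \eqref{touch}, so that $i\le N-2$. Join both words to $\tau$. For $l\le i$, the cells $K_{\tau12^l}$ and $K_{\tau21^l}$ have $z$ as a vertex, and the corresponding $g$ is zero. By (a) and \eqref{jets}, the term of $\cJ(P)$ for this pair is at most a multiple of
\[
\Big(\sum_{l\le i}\lambda^{i-l}(\epsilon_{\tau12^l}+\epsilon_{\tau21^l})\Big)^2\lesssim\lambda^{2i}\sum_{l\ge0}(\epsilon^2_{\tau12^l}+\epsilon^2_{\tau21^l}).
\]
Sum over $i\le N-2$ and over $\tau$. A given word can be written as $\tau12^l$ or $\tau21^l$ in at most two ways, and the lemma follows.
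\end{proof}

\section{Extending Functions from $\Omega_x$}

Say that $u\in H^s_{loc}(\Omega_x)$ if $u$ is in $H^s$ on each $C_\omega$ and its jets match at the points $p_\omega$. Such a function has the family $P_\omega=\pi_{C_\omega}u$, and we write $\cJ(u)$ for $\cJ(P)$. Let $\cT(u)$ be the part of $\cV(P)$ that comes from the coefficients $\beta_t$ in \eqref{omeganorm}. It measures the jumps of the tangential derivatives at the points $p_\omega$. Put
\[
[u]^2=\sum_\omega|u|_{C_\omega}^2+\cT(u).
\]
For $s=1$ we have $\cT=0$, so $[u]^2$ is the energy $\cE_{\Omega_x}(u)$. For $s=2$, \eqref{A0} and \eqref{A1} show that $\cT(u)$ is comparable to
\[
\sum_{\omega}\sum_{\{i,j\}=\{1,2\}}\Big(\frac{25}3\Big)^{n_{m+2}}\Big|u(p_{\omega ii})-u(p_{\omega ij})-\frac{8u(p_{\omega i})-7u(p_{\omega j})-u(p_\omega)}{3\cdot5^{n_{m+2}-n_{m+1}}}\Big|^2,
\]
where both orders of $i,j$ are counted.

\begin{theorem}\label{restriction}
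For all $s$ and $x$, a function $u\in H^s_{loc}(\Omega_x)$ is the restriction of a function in $H^s$ if and only if $[u]^2+\cJ(u)<\infty$. Moreover
\[
\inf\{|U|_{\SG}^2:U|_{\Omega_x}=u\}\asymp[u]^2+\cJ(u),
\]
and the upper bound is achieved by a linear extension operator $T$.
\end{theorem}

\begin{proof}
Suppose $U$ extends $u$. Then $\sum|u|_{C_\omega}^2\le|U|^2_{\SG}$, and Lemma \ref{hardy} and \eqref{stable} give $\cV(P)+\cJ(P)\lesssim|U|_{\SG}^2$. Since $\cT(u)\le\cV(P)$, this is the lower bound.

Conversely, suppose $[u]^2+\cJ(u)<\infty$. The part of $\|P_\omega-P_{\omega^-}\|_\omega^2$ coming from the $\alpha_t$ is comparable to $|J_{p_\omega}(P_\omega-P_{\omega^-})|^2_{n_m}$. The jets of $u$ match at $p_\omega$, so by (b) and \eqref{jets} this is at most a multiple of $|u|^2_{C_\omega}+|u|^2_{C_{\omega^-}}$. Hence
\begin{equation}\label{Vu}
\cV(P)\lesssim[u]^2 .
\end{equation}
Take $U$ from Lemma \ref{whitney}, and let $w=u-U$ on $\Omega_x$. By (b),
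\[
\sum_\omega\|w\|_{C_\omega}^2\lesssim[u]^2+\cJ(u).
\]
Define $w_l$ to be $w$ on $C_\omega$ for $|\omega|<l$. On $C_\omega$ with $|\omega|=l$, let it be the spline with the jet of $w$ at $p_\omega$ and zero jets at the other two vertices. Let it be zero elsewhere. Then $w_l\in H^s$, and
\[
|w_{l'}-w_l|_{\SG}^2\lesssim\sum_{|\omega|\ge l}\|w\|^2_{C_\omega}\qquad(l'>l).
\]
So $w_l$ converges in $H^s$ to the extension of $w$ by zero. Adding $U$ to this limit gives $Tu$.
\end{proof}

\begin{theorem}\label{sharp}
If $N<\infty$, the operator $T$ satisfies
\[
|Tu|_{\SG}\lesssim(5^s/3)^{N/2}[u]\qquad\text{whenever }[u]<\infty .
\]
This is sharp for every such $x$: there is $u$ with $0<[u]<\infty$, all of whose extensions $U$ satisfy $|U|_{\SG}\gtrsim(5^s/3)^{N/2}[u]$. If $N=\infty$, some $u$ with $[u]<\infty$ has no extension in $H^s$.
\end{theorem}

\begin{proof}
The upper bound follows from Theorem \ref{restriction}, Lemma \ref{runs} and \eqref{Vu}. For $N=1$, sharpness is contained in Theorem \ref{restriction}.

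Now let $n_{l+1},\dots,n_{l+r}$ be a run with $r\ge2$, and let $|\tau|=l$. Define $u_\tau$ to be $1$ on $\Omega_x\cap K_{\tau1}$. On $C_\tau$, let it be the spline with jet $(1,0,\dots,0)$ at $p_{\tau1}$ and zero jets at $p_\tau$ and $p_{\tau2}$. Let it be zero elsewhere. All polynomials in its family are constant except $P_\tau$, and $\|P_\tau\|_{D_\tau}\lesssim\lambda^{n_{l+1}}$. Thus $0<[u_\tau]\lesssim\lambda^{n_{l+1}}$. The pair $\tau12^{r-2}\sim\tau21^{r-2}$ carries the polynomials $1$ and $0$, so
\[
\cJ(u_\tau)\ge\lambda^{2n_{l+r}}\gtrsim\lambda^{2r}[u_\tau]^2 .
\]
Taking $r=N$ and applying Theorem \ref{restriction} proves sharpness.

If $N=\infty$, choose runs as above with $\lambda^{2r_j}\ge8^j$ and $l_{j+1}\ge l_j+2$. Let $\tau_j$ consist of $l_j$ twos, and put $u=\sum_j2^{-j}u_{\tau_j}/[u_{\tau_j}]$. Then $[u]\le1$. Only the $j$-th summand contributes to the pair used above for $\tau_j$. So $\cJ(u)\gtrsim2^j$ for all $j$.
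\end{proof}

\begin{corollary}
For functions of finite energy, the least norm of an extension operator from $\Omega_x$ to $\SG$ lies between two absolute constants times $(5/3)^{N(x)/2}$. For any $x$, a function $u$ of finite energy on $\Omega_x$ has an extension of finite energy if and only if
\[
\sum_{\omega\sim\omega'}\Big(\frac53\Big)^{n_{m+1}}|u(p_\omega)-u(p_{\omega'})|^2<\infty .
\]
\end{corollary}

\begin{proof}
Take $s=1$, for which $\pi_{C_\omega}u=u(p_\omega)$.
\end{proof}

\section{Recovering Polynomials from Haar Coefficients}

Let $\mu$ be the measure on $S(x)$ with $\mu(S_\omega)=2^{-m}$. The Haar functions are $\psi_\omega=2^{m/2}(\chi_{S_{\omega1}}-\chi_{S_{\omega2}})$. For continuous $f$, write $\langle f\rangle_\omega$ for its mean on $S_\omega$ and $c_\omega=\int f\psi_\omega\,d\mu$, and put
\[
d_\omega f=\langle f\rangle_{\omega1}-\langle f\rangle_{\omega2}=2^{1+m/2}c_\omega .
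\]
A prime on a norm denotes the quotient norm modulo constants. For a family $P$ define
\[
r_\omega(P;f)=\lambda^{2n_{m+1}}|d_\omega(f-P_\omega)|^2+\sum_{i=1}^2\|P_{\omega i}-P_\omega\|_{\omega i}'^{\,2},\qquad \cR(P;f)=\sum_\omega r_\omega(P;f).
\]
Let $m^*$ be the $3s$-th index $l>m$ with $g_l\ge1$. It exists because $x$ is not dyadic, and $m^*\le m+3sN$. We will work with the finite sums
\[
\Phi_\omega(P;f)=\sum_{\tau:\,|\omega\tau|\le m^*}\Big(\frac34\Big)^{|\tau|}r_{\omega\tau}(P;f).
\]
Each word has just one prefix of each length, so
\begin{equation}\label{overlap}
\sum_\omega\Phi_\omega(P;f)\le4\cR(P;f).
\end{equation}

The linear functional $\ell_m$ defined by $d_\omega R=\ell_m(R\circ\tilde F_\omega F_0^{g_m})$ depends only on $m$ and $x$. It is bounded uniformly and vanishes on symmetric polynomials. Iterating \eqref{A0} and \eqref{A1} gives
\begin{equation}\label{ell}
\ell_m(o_2)=\frac25+\frac35\sum_{j\ge1}2^{1-j}\Big(\frac35\Big)^{n_{m+1+j}-n_{m+1}}\in\Big[\frac25,1\Big].
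\end{equation}
We will also use a consequence of the matching condition at $F_1q_2$:
\begin{equation}\label{sym}
\partial_n(A_1Y)(q_2)=0\quad\text{for every symmetric polynomial }Y.
\end{equation}

\begin{lemma}\label{biharmonic}
We have $\partial_ne_4(q_2)=1/3$ and $\partial_no_4(q_2)=-1/6$. If $B$ is skew-symmetric with $\Delta B=o_2$, and $w_i=\partial_n(A_1B)(q_i)$, then $2w_1+3w_2=4/25$.
\end{lemma}

\begin{proof}
The first value follows from $\partial_ne_4(q_0)=0$ and $\int e_2=2/3$. Recall from [SU] that the harmonic functions $h_i$ with $h_i(q_j)=\delta_{ij}$ satisfy $\int h_i^2=7/45$ and $\int h_ih_j=4/45$ for $i\neq j$.

Put $\xi=o_4(q_1)$ and $\beta=\partial_no_4(q_1)$. The Gauss-Green formula for $o_4$ and $o_2$ gives $\beta-3\xi=1/15$. The function $A_1o_4$ has Laplacian $\frac15A_1o_2$ and boundary values $(\xi/25,\xi,0)$. Its normal derivatives are $-\beta/25$ at $q_0$ and $3\beta/5$ at $q_1$. Testing it against $h_0$ gives $23\xi-\beta=3/5$. Hence $\beta=1/6$.

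The three normal derivatives of $A_1o_4$ sum to $\frac15\int A_1o_2=2/25$. So $(w_1,w_2)=(1/10,-1/75)$ for $B=o_4$. Adding a multiple of $o_2$ to $B$ adds a multiple of $(3,-2)$ to this pair, which does not change $2w_1+3w_2$.
\end{proof}

\begin{lemma}\label{observe}
If $s\ne2$, then $\|P_\omega\|_{D_\omega}'^{\,2}\lesssim\Phi_\omega(P;0)$ for all $x$, $\omega$ and $P$. The same holds for $s=2$ when $\sup_lg_l<\infty$, with a constant depending on this supremum.
\end{lemma}

\begin{proof}
There is nothing to prove for $s=1$. Let $X$ be $\cP$ modulo constants, with the Euclidean norm for which the monomials are orthonormal. Nonzero elements of $X$ have degree between $2$ and $s$. Let $\Lambda=\lambda A_0$, and let $\Theta_g$ multiply the $o_s$ coordinate, if there is one, by $3^{-g/2}$.

For $|\tau|=l$ put $Y_\tau=\lambda^{n_{l+1}-1}P_\tau\circ\tilde F_\tau F_0^{g_l}\in X$. Then $|Y_\tau|\asymp\|P_\tau\|'_{D_\tau}$ and
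\[
r_\tau(P;0)=\lambda^2\ell_l(Y_\tau)^2+\sum_i\big|\Theta_{g_{l+1}}(\Lambda^{-g_{l+1}}Y_{\tau i}-\lambda A_iY_\tau)\big|^2 .
\]
So the minimum of $\Phi_\omega(P;0)$ subject to $Y_\omega=Y$ is $M_m(Y)$, where $M_{m^*+1}=0$ and
\begin{align*}
M_l(Y)&=\lambda^2\ell_l(Y)^2+\tilde M_{l+1}(\lambda A_1Y)+\tilde M_{l+1}(\lambda A_2Y),\\
\tilde M_l(Z)&=\min_{Y\in X}\big\{|\Theta_{g_l}(\Lambda^{-g_l}Y-Z)|^2+\tfrac34M_l(Y)\big\}.
\end{align*}
These quadratic forms are invariant under $\rho$. They are uniformly bounded, since $\tilde M_l(Z)\le|Z|^2$.

Suppose the lemma fails. Then the least eigenvalue of $M_m$ tends to $0$ along a sequence of pairs $(x,m)$. Let $m_0=m$, and let $m_1<\dots<m_{3s}=m^*$ be the indices in $(m,m^*]$ with $g_l\ge1$. From now on we consider only indices $l\in[m,m^*]$ of the form $m_a+i$, with $a$ and $i\in\mathbb Z$ fixed along the sequence. After passing to a subsequence, we may assume that $M_l$, $\tilde M_l$ and $\ell_l$ converge, and that each of $g_l$ and $m_{a+1}-m_a$ is either constant or tends to infinity.

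Let $\cK_l$ and $\tilde\cK_l$ be the null spaces of the limits of $M_l$ and $\tilde M_l$. They contain the symmetric and skew-symmetric parts of their elements. Let $t_l$ be the least degree of a nonzero element of $\cK_l$, so that $t_{m_0}\le s$.

\emph{Step 1. Relations between the null spaces.} We claim the following.
\begin{enumerate}
\item[(i)] $o_2\notin\cK_l$, and $A_1\cK_l\subset\tilde\cK_{l+1}$.
\item[(ii)] If $g_l$ is constant, then $A_0^{g_l}\tilde\cK_l\subset\cK_l$.
\item[(iii)] Suppose $g_l\to\infty$, and some $Z\in\tilde\cK_l$ has a nonzero coefficient on a monomial of degree $t$ other than $o_s$. Then $\cK_l$ has a nonzero element of degree at most $t$ with the same parity as that monomial.
\end{enumerate}
Statements (i) and (ii) follow from the recursion and \eqref{ell}.

In (iii) we may assume that $Z$ has the parity in question, and then so does the minimizer $Y$ for $\tilde M_l(Z)$. We have $M_l(Y)\to0$. On a monomial whose $\Lambda$-eigenvalue is $\kappa>1$, the coefficient of $Y$ is $\kappa^{g_l}(\zeta+o(1))$, where $\zeta$ is the coefficient of $Z$. On $o_s$ it is $o(1)$. Within each parity the eigenvalues decrease strictly with the degree. So $|Y|\to\infty$, and the coefficients of degree greater than $t$ are $o(|Y|)$. Any limit point of $Y/|Y|$ is the required element.

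By (ii) and (iii), $\tilde\cK_l$ has no nonzero element of degree less than $t_l$.

\emph{Step 2. The degrees $t_l$ do not increase.} Take $Y\in\cK_l$ of degree $t_l$, either symmetric or skew-symmetric. By \eqref{A1}, the symmetric part of $A_1Y$ also has degree $t_l$. By Step 1, $\cK_{l+1}$ then has a nonzero symmetric element of degree at most $t_l$.

It remains to cross a stretch with $m_{a+1}-m_a\to\infty$. Let $l=m_a+i$ and $l'=m_{a+1}-i'$ with $i,i'\ge1$, so that $h=l'-l\to\infty$ and $g_{l+1}=\dots=g_{l'}=0$. Let $Y\in\cK_l$ be symmetric of degree $t$. Take a minimizing configuration $(Y_\tau)$ for $M_l(Y)$, indexed so that $Y_\emptyset=Y$. Let $Z_n$ be the symmetric part of $(3/2)^{n/2}2^{-n}\sum_{|\tau|=n}Y_\tau$, and let
\[
\Lambda'=(3/2)^{1/2}\lambda\,(A_1+A_2)/2,
\]
which commutes with $\rho$. By convexity and invariance under $\rho$,
\[
\sum_{n<h}|Z_{n+1}-\Lambda'Z_n|^2+M_{l'}(Z_h)\le M_l(Y)\to0 .
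\]
On symmetric polynomials, $(A_1+A_2)/2$ is triangular with respect to the degree. By \eqref{A1}, its diagonal entries are $5^{-j}$ in degree $2j+1$ and $\frac3{10}5^{-j}$ in degree $2j+2$. So $\Lambda'$ has one symmetric eigenvector of each degree, and its eigenvalues $\kappa$ decrease strictly with the degree. The smallest has $\kappa^2=9/8$ for even $s$ and $\kappa^2=5/2$ for odd $s$, so all exceed $1$. In this eigenbasis the coefficients of $Z_h$ are therefore $\kappa^h(\zeta+o(1))$, where $\zeta$ is the coefficient of $Y$. As in (iii), a limit point of $Z_h/|Z_h|$ lies in $\cK_{l'}$ and has degree at most $t$.

\emph{Step 3. If $g_{l+1}\ge1$, then $t_l=t_{l+1}=t_{l+2}=2j+1$ is impossible.} Write $t=2j+1\ge3$, and let $Y$ be an element of degree $t$ of $\cK_l$ or $\cK_{l+1}$. The skew-symmetric parts of $Y$ and $A_1Y$ have smaller degree, so they vanish by Step 1. Put $B=\Delta^{j-1}Y$, so that $\Delta B$ is a nonzero constant. Both $B$ and $A_1B$ are symmetric. By \eqref{sym}, $A_1B$ has zero normal derivatives at $q_1$ and $q_2$, and hence so does $B$.

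Apply this first to $Y\in\cK_l$, and put $B_1=A_1B$. Then $\partial_nB_1(q_0)=\int\Delta B_1\neq0$. So $A_1Y$ has a nonzero coefficient on $e_{t-1}$, and (iii) shows that $g=g_{l+1}$ must be constant. By (ii), $A_0^gA_1Y\in\cK_{l+1}$. By the first paragraph, $A_0^gB_1$ also has zero normal derivatives at $q_1$ and $q_2$. The Gauss-Green formula on $F_0^g(\SG)$ now gives $\partial_nB_1(q_0)=3^{-g}\int\Delta B_1$. This contradicts $g\ge1$.

\emph{Step 4. The equalities $t_l=\dots=t_{l+3}=2j+2$ are impossible.} Write $t=2j+2$. By Step 2 there is a symmetric $Y\in\cK_{l+1}$ of degree $t$. By \eqref{A1}, $A_1Y\in\tilde\cK_{l+2}$ has nonzero coefficients on both $e_t$ and $o_t$.

If $t=2$, then (ii) or (iii) gives $o_2\in\cK_{l+2}$, contrary to (i). Here we use that $s\neq2$ or the $g_l$ are bounded. So assume $j\ge1$.

Suppose $g_{l+2}\to\infty$. By (iii), $A_1Y=\alpha e_t+\beta o_t$ in $X$. Apply \eqref{sym} to $\Delta^jY$ and $\Delta^{j-1}Y$. Using Lemma \ref{biharmonic} we get $\alpha-3\beta=0$ and $\alpha/3-\beta/6=0$. So $A_1Y=0$, which is false.

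Suppose $g_{l+2}$ is constant. By (ii), $\cK_{l+2}$ contains a symmetric $Y'$ with leading term $e_t$ and a skew-symmetric $Y''$ with leading term $o_t$. By \eqref{A1}, the symmetric part of $A_1(Y'-Y'')$ and the skew-symmetric part of $A_1(5Y'-Y'')$ have degree less than $t$. Both lie in $\tilde\cK_{l+3}$, so both vanish in $X$. Let $v_i$ and $w_i$ be the normal derivatives at $q_i$ of $A_1\Delta^{j-1}Y'$ and $A_1\Delta^{j-1}Y''$. Then
\[
v_1+v_2=w_1+w_2,\qquad5(v_1-v_2)=w_1-w_2,
\]
and $v_2=0$ by \eqref{sym}. Hence $2w_1+3w_2=0$, contrary to Lemma \ref{biharmonic}.

\emph{Step 5. Conclusion.} Apply Steps 3 and 4 with $l=m_a-1$. Since $m_a+2\le m_{a+3}-1$, we obtain $t_{m_{a+3}-1}<t_{m_a-1}$. Using this for $a=1,4,\dots,3s-5$ produces a nonzero element of $X$ of degree at most $1$. This is a contradiction.
\end{proof}

\section{Traces on $S(x)$}

For a continuous function $f$ on $S(x)$, let
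\[
[f]_S=\inf\{|U|_{\SG}:U\in H^s,\ U|_{S(x)}=f\},
\]
so that $f$ is a trace of $H^s$ exactly when $[f]_S<\infty$. Call a family \emph{normalized} if $\langle P_\omega\rangle_\omega=\langle f\rangle_\omega$ for all $\omega$. Any family can be normalized by adding constants, and this does not change $\cR$.

\begin{lemma}\label{reduce}
For normalized families, $\|P_{\omega i}-P_\omega\|^2_{\omega i}\lesssim r_\omega(P;f)$. Moreover
\[
[f]_S^2\asymp\inf\{\cR(P;f)+\cJ(P):P\text{ normalized}\}.
\]
\end{lemma}

\begin{proof}
Let $R=P_{\omega i}-P_\omega$. Then $\langle R\rangle_{\omega i}=\pm\frac12d_\omega(f-P_\omega)$. By \eqref{A0} and \eqref{omeganorm},
\[
\lambda^{n_{m+1}}\max_{D_{\omega i}}|R-R(p_{\omega i})|\lesssim\|R\|'_{\omega i}.
\]
These two facts bound $R(p_{\omega i})$, which proves the first claim.

If $\cR(P;f)+\cJ(P)<\infty$, it follows that Lemma \ref{whitney} applies. It gives $U$ with $|U|^2_{\SG}\lesssim\cR(P;f)+\cJ(P)$ and $\langle U-f\rangle_\omega\to0$ as $|\omega|\to\infty$. By continuity, $U=f$ on $S(x)$.

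Conversely, given $U$ with trace $f$, normalize the family $\pi_{D_\omega}U$. The constant added at $\omega$ is at most $\max_{S_\omega}|U-\pi_{D_\omega}U|$ in absolute value. So Lemma \ref{hardy} and \eqref{stable} give $\cR(P;f)+\cJ(P)\lesssim|U|_{\SG}^2$.
\end{proof}

The infimum can be removed. Assume the hypothesis of Lemma \ref{observe}, and let $P^{(\omega)}$ solve the finite least squares problem of minimizing $\Phi_\omega(\,\cdot\,;f)$. By that lemma, the polynomial $\hat P_\omega=P^{(\omega)}_\omega$ is unique modulo constants. We fix the constant by $\langle\hat P_\omega\rangle_\omega=\langle f\rangle_\omega$. Thus $\hat P_\omega$ is a linear function of $\langle f\rangle_\omega$ and the finitely many $c_{\omega\tau}$ with $|\omega\tau|\le m^*$.

\begin{theorem}\label{trace}
Let $s\neq2$. For every $x$ and every continuous $f$ on $S(x)$,
\[
[f]_S^2\asymp\cR(\hat P;f)+\cJ(\hat P).
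\]
If $N<\infty$, let $\mathbf c_\omega=(c_{\omega\tau})_{|\tau|\le3sN+1}$. Then $r_\omega(\hat P;f)=\langle B_m\mathbf c_\omega,\mathbf c_\omega\rangle$ for nonnegative definite matrices $B_m$ depending only on $s$, $x$ and $m$, and
\[
\sum_{m\ge0}\sum_{|\omega|=m}\langle B_m\mathbf c_\omega,\mathbf c_\omega\rangle\lesssim[f]_S^2\lesssim\lambda^{2N}\sum_{m\ge0}\sum_{|\omega|=m}\langle B_m\mathbf c_\omega,\mathbf c_\omega\rangle .
\]
The same holds for $s=2$ when $\sup_lg_l<\infty$, with constants depending on this supremum.
\end{theorem}

\begin{proof}
The upper bound in the first formula is part of Lemma \ref{reduce}. For the lower bound, let $P$ be any normalized family. Since $P_\omega-\hat P_\omega$ has mean zero on $S_\omega$, Lemma \ref{observe} gives
\[
\|P_\omega-\hat P_\omega\|^2_{D_\omega}\lesssim\Phi_\omega(P-P^{(\omega)};0)\le2\Phi_\omega(P;f)+2\Phi_\omega(P^{(\omega)};f)\le4\Phi_\omega(P;f).
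\]
By \eqref{overlap}, the sum over $\omega$ is at most a multiple of $\cR(P;f)$. By \eqref{stable},
\[
\cR(\hat P;f)+\cJ(\hat P)\lesssim\cR(P;f)+\cJ(P),
\]
and we take the infimum over $P$.

If $N<\infty$, then $r_\omega(\hat P;f)$ involves only $\mathbf c_\omega$, because $m^*\le m+3sN$. Its matrix depends on $\omega$ only through $m$, because the cells of one generation are translates of each other. Finally, $\cJ(\hat P)\lesssim\lambda^{2N}\cR(\hat P;f)$ by Lemmas \ref{runs} and \ref{reduce}.
\end{proof}

For $s=1$ we have $\hat P_\omega=\langle f\rangle_\omega$. So the traces of $dom\,\cE$ are described, for every $x$, by
\[
[f]_S^2\asymp\sum_\omega2^m\Big(\frac53\Big)^{n_{m+1}}c_\omega^2+\sum_{\omega\sim\omega'}\Big(\frac53\Big)^{n_{m+1}}|\langle f\rangle_\omega-\langle f\rangle_{\omega'}|^2 .
\]
The first sum is the one found in [GKQS] for $\Omega_x$, and the second is the additional cost of extending below the line.

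We turn to $s=2$ with arbitrary $g_l$. Using \eqref{ell}, put
\[
a_\omega=\Big(\frac53\Big)^{n_{m+1}-1}\frac{d_\omega f}{\ell_m(o_2)},\qquad G_m=3^{n_{m+2}-n_{m+1}},\qquad W_m=2^{-m}3^{n_{m+1}} .
\]
Define step functions $\varphi_m$ and $y_m$ on $S(x)$ by
\[
\varphi_m=\sum_{|\tau|<m}2^{|\tau|/2}a_\tau\psi_\tau,\qquad y_m=2^mG_m(a_{\omega1}-a_{\omega2})-\varphi_m\ \text{ on }S_\omega,
\]
and set
\begin{align*}
\cR_2(f)={}&\sum_\omega3^{n_{m+2}}\Big|a_{\omega1}+a_{\omega2}-\frac{5a_\omega}{G_m}\Big|^2+\inf_{t\in\mathbb R}\sum_{m\ge0}\frac{W_m}{G_m}\Big|t-\int y_m\,d\mu\Big|^2\\
&+\sum_\tau\inf_{t\in\mathbb R}\Big(W_{|\tau|}t^2+\sum_{m>|\tau|}\frac{W_m}{G_m}\Big|t-\int y_m\psi_\tau\,d\mu\Big|^2\Big).
\end{align*}
Each infimum here is a weighted variance. Say that a harmonic function $R$ has \emph{coordinates} $(b,a)$ at $\omega$ if
\[
R\circ\tilde F_\omega F_0^{g_m}=\text{const}+(3/5)^{n_{m+1}-1}(be_2+ao_2).
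\]
For $i=1,2$, let $\check P_{\omega i}$ be the harmonic function with coordinates $(G_m(a_{\omega1}-a_{\omega2}),a_\omega)$ at $\omega$ and mean $\langle f\rangle_\omega$ on $S_\omega$.

\begin{theorem}\label{two}
Let $s=2$. For every $x$ and every continuous $f$ on $S(x)$,
\[
[f]_S^2\asymp\cR_2(f)+\cJ(\check P).
\]
If $N<\infty$, then $\cR_2(f)\lesssim[f]_S^2\lesssim\lambda^{2N}\cR_2(f)$.
\end{theorem}

\begin{proof}
We first show that $\inf_P\cR(P;f)\asymp\cR_2(f)$. Let $P_\omega$ have coordinates $(b_\omega,a'_\omega)$ at $\omega$. The first term of $r_\omega$ is comparable to $3^{n_{m+1}}|a_\omega-a'_\omega|^2$. By \eqref{stable}, replacing every $a'_\omega$ by $a_\omega$ increases $\cR$ by at most a constant factor, so we make this replacement. By \eqref{A0} and \eqref{A1}, the coordinates of $P_\omega$ at $\omega i$ are
\[
\Big(\frac{b_\omega\pm a_\omega}2,\ \frac{5a_\omega\pm b_\omega}{2G_m}\Big),
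\]
with the upper sign for $i=1$. Taking the sum and difference of the two second coordinates, we find
\begin{align}\label{rtwo}
r_\omega\asymp{}&3^{n_{m+2}}\Big|a_{\omega1}+a_{\omega2}-\frac{5a_\omega}{G_m}\Big|^2+\frac{3^{n_{m+1}}}{G_m}\big|b_\omega-G_m(a_{\omega1}-a_{\omega2})\big|^2\\
&+3^{n_{m+1}}\sum_i\Big|b_{\omega i}-\frac{b_\omega\pm a_\omega}2\Big|^2 .\notag
\end{align}
The first terms give the first sum in $\cR_2(f)$.

Let $\beta_m=2^mb_\omega-\varphi_m$ on $S_\omega$. This is an arbitrary step function of generation $m$. The other terms of \eqref{rtwo} add up to a quantity comparable to
\[
\sum_m\frac{W_m}{G_m}\|\beta_m-y_m\|^2_{L^2(\mu)}+\sum_mW_m\|\beta_{m+1}-\beta_m\|^2_{L^2(\mu)} .
\]
This splits over the Haar basis. Let $t_m$ be the coefficient of $\psi_\tau$ in $\beta_m$, so that $t_m=0$ for $m\le|\tau|$. Choosing $t_m=t$ for all $m>|\tau|$ gives the expression indexed by $\tau$ in $\cR_2(f)$. Conversely, $W_{m+1}\ge\frac32W_m$, so whenever the cost is finite the limit $t=\lim t_m$ exists, and Young's inequality gives
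\[
\sum_{m\ge|\tau|}W_m|t-t_m|^2\lesssim\sum_{m\ge|\tau|}W_m|t_{m+1}-t_m|^2 .
\]
Since $G_m\ge1$, this choice of $t$ loses only a constant factor. The coefficient of the constant function is treated in the same way, with no initial condition. This proves the claim.

Now let $P$ be any normalized family, and suppose $g_{m+1}=0$, so that $G_m=3$. Then \eqref{rtwo}, together with the bounds for the differences $a'-a$ at $\omega$, $\omega1$ and $\omega2$, gives
\[
\|\check P_{\omega i}-P_\omega\|_{D_\omega}^2\lesssim r_\omega+r_{\omega1}+r_{\omega2}.
\]
Also $\|P_{\omega i}-P_\omega\|^2_{D_{\omega i}}\lesssim r_\omega$ by Lemma \ref{reduce}. By \eqref{touch}, only such words $\omega i$ occur in $\cJ$. Hence $\cJ(P-\check P)\lesssim\cR(P;f)$, and the first formula follows from Lemma \ref{reduce}. The second follows from Lemmas \ref{reduce} and \ref{runs}.
\end{proof}

We end by showing that the matrices $B_m$ cannot be replaced by scalars.

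\begin{theorem}\label{scalar}
Let $N<\infty$, and suppose that $s\ge3$, or that $s=2$ and the $g_l$ are bounded. There are no weights $w_\omega\ge0$ for which the traces of $H^s$ are exactly the continuous functions with $\sum w_\omega c_\omega^2<\infty$.
\end{theorem}

\begin{proof}
Suppose such weights exist. Let $L=3sN+2$, and let $f_a$ be the part of the Haar series of $e_2|_{S(x)}$ with $|\omega|\equiv a\pmod L$. It is continuous because $|d_\omega e_2|\le(3/5)^m$. Since $e_2|_{S(x)}$ is a trace, so is $f_a$. Thus there is a family with $\cR(P;f_a)<\infty$.

If $|\omega|\equiv a$, then $\Phi_{\omega i}(P;f_a)=\Phi_{\omega i}(P;0)$. By \eqref{A1}, the symmetric parts of $A_1Y$ and $A_2Y$ determine $Y$ modulo constants, so $\|R\|'_{D_\omega}\lesssim\sum_i\|R\|'_{\omega i}$ for all $R\in\cP$. With \eqref{chain} and Lemma \ref{observe}, this gives
\[
\lambda^{2n_{m+1}}|d_\omega e_2|^2\lesssim r_\omega(P;f_a)+\|P_\omega\|'^{\,2}_{D_\omega}\lesssim r_\omega(P;f_a)+\sum_i\Phi_{\omega i}(P;f_a).
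\]
Sum over these $\omega$ and then over $a$. We find that the constant family $P_\omega=e_2$ has $\cR(P;0)<\infty$. By Lemma \ref{observe} and \eqref{overlap}, $\sum_\omega\|e_2\|'^{\,2}_{D_\omega}<\infty$.

On the other hand, by \eqref{A0} and \eqref{A1}, the average over $|\omega|=m$ of the $e_2$ coefficient of $e_2\circ\tilde F_\omega F_0^{g_m}$ is $2^{-m}(3/5)^{n_{m+1}-1}$. Since $\lambda^2(3/5)^2\ge3$,
\[
\sum_{|\omega|=m}\|e_2\|'^{\,2}_{D_\omega}\gtrsim2^{-m}3^{n_{m+1}-1}\ge(3/2)^m,
\]
a contradiction.
\end{proof}

Our proofs use the additivity of $|u|_Q^2$ over cells, and so they do not cover fractional orders.

\begin{problem}
Extend Theorems \ref{sharp} and \ref{trace} to the Sobolev spaces of non-integer order in {\rm[S2]}.
\end{problem}

\end{document}
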